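# One consistent period forces polymerization in hierarchical tile systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Doty, Maňuch, Rafiey and Stacho proved that if a producible assembly of a hierarchical tile system consistently overlaps its translate by $v$, then arbitrarily large assemblies are producible. We weaken the hypothesis and strengthen the conclusion. It suffices to have a periodic chain of producible assemblies with no conflict within one period. The system then produces a *monomer*, an assembly that binds directly to its own translate by $v$. Moreover, a whole period of the chain can grow periodically in both directions. It follows that pattern overlap is equivalent to polymerization, and that it is decidable for each given $v$. We also obtain a version for glide reflections. Explicit examples show that the hypotheses are sharp and that no such theorem holds in three dimensions.

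## 1. Introduction

### The model

We use the hierarchical (two-handed) model of [1]. A system has a finite set $T$ of tile types and an integer temperature $\tau\ge1$. Two tiles on adjacent points of $\mathbb Z^2$ bind with a nonnegative integer strength, determined by their types and relative direction.

A *pattern* is a map from a finite subset of $\mathbb Z^2$ to $T$. It is an *assembly* if its domain is nonempty and connected. We write $|\beta|$ for the size of the domain, and $\beta\sqsubseteq\gamma$ if $\gamma$ extends $\beta$. Two patterns

- *overlap* if their domains meet, and are *disjoint* otherwise;
- are *consistent* if they agree wherever both are defined;
- *attach* if they are disjoint and the bonds between them have total strength at least $\tau$;
- are *linked* if they attach, or if they overlap and are consistent.

Single tiles are *producible*, and so is the union of two producible assemblies that attach. Thus every producible assembly has a binary *assembly tree*. We write $\gamma\to\gamma'$ if $\gamma'$ arises from $\gamma$ by successively attaching zero or more producible assemblies. A system is *bounded* if its producible assemblies have bounded size.

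Throughout, $v$ is a nonzero lattice vector. An assembly $\alpha$ is *$v$-repetitious* if $\alpha$ and $\alpha+v$ overlap and are consistent.

### Previous results

Doty [2] proved that the union of two consistently overlapping producible assemblies is producible. Building on this, Chen, Doty, Maňuch, Rafiey and Stacho proved the following.

> **Theorem [1].** A system with a producible repetitious assembly is not bounded.

This theorem underlies the time lower bound in the full version of [3], and I know of no later strengthening. The introduction of [1] describes the growth informally as the repetition of one piece. The theorem proved there does not assert this, and its proof selects a piece anew in each round.

Later pumping results concern other hypotheses. Meunier, Regnault and Woods [4] show that long paths at temperature 1 are pumpable or fragile, also in the hierarchical model. The tree pump lemma of [5] concerns seeded systems.

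### New results

**Definition.** Let $k\ge1$. A *$(v,k)$-chain* is a sequence $(\alpha_i)_{i\in\mathbb Z}$ of producible assemblies such that

- **(C1)** $\alpha_{i+k}=\alpha_i+v$ for all $i$;
- **(C2)** $\alpha_i$ and $\alpha_{i+1}$ are linked for all $i$;
- **(C3)** $\alpha_i$ and $\alpha_j$ are consistent whenever $|i-j|\le k$.

A *$v$-monomer* is a producible assembly $\delta$ that attaches to $\delta+v$.

Members of a chain more than one period apart may conflict arbitrarily. The translates of a producible $v$-repetitious assembly by multiples of $v$ form a $(v,1)$-chain. So the hypothesis of [1] falls under the case $k=1$.

**Theorem 1.** *Let $(\alpha_i)$ be a $(v,k)$-chain, at any temperature, and let $\alpha=\alpha_1\cup\dots\cup\alpha_k$.*

**(A) Polymerization.** *There is a $v$-monomer $\delta$. Its translates $\delta+jv$, $j\in\mathbb Z$, are pairwise disjoint, and every union of finitely many consecutive ones is producible. Moreover, $|\delta|$ is at most the number of residue classes modulo $v$ that meet $\operatorname{dom}\alpha$.*

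**(B) Two-sided periodic growth.** *The assembly $\alpha$ is producible. There are assemblies $\rho\sqsubseteq\alpha+v$ and $\lambda\sqsubseteq\alpha-v$ such that $\alpha$ and all the $\rho+jv$ and $\lambda-jv$, $j\ge0$, are pairwise disjoint, and the assemblies*
$$\alpha^{a,b}=\alpha\ \cup\bigcup_{0\le j<a}(\lambda-jv)\ \cup\bigcup_{0\le j<b}(\rho+jv)$$
*satisfy $\alpha^{a,b}\to\alpha^{a+1,b}$ and $\alpha^{a,b}\to\alpha^{a,b+1}$ for all $a,b\ge0$.*

In particular, a producible $v$-repetitious assembly always yields a strictly smaller $v$-monomer. By doubling, $2^t$ copies of the monomer can join in $t$ parallel rounds.

For $k=2$ the hypothesis says that a producible $\beta$ is linked to two copies $\gamma$ and $\gamma+v$ of a producible assembly, and that neither $\beta$ nor $\gamma$ conflicts with its own translate by $v$. This covers configurations to which [1] does not apply.

**Example.** Let $v=(2,0)$. Let $\alpha_0$ be the bar $\{(0,y):-3\le y\le4\}$, with distinct tile types $b_y$. Let $\alpha_1$ be the staircase $\{(y,y),(y+1,y):-3\le y\le4\}$. Give its points $(0,y)$ and $(2,y)$ the type $b_y$, and its other points new distinct types. For any glues making both producible, $\alpha_{i+2}=\alpha_i+v$ defines a $(v,2)$-chain. Each member is disjoint from its translate by $v$, and each $\alpha_i$ conflicts with $\alpha_{i+3}$. So no union of consecutive members is $v$-repetitious.

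Theorem 1 turns the implication of [1] into a characterization.

**Theorem 2.** *For a given system and a given $v$, the following are equivalent:*

1. *there is a $(v,k)$-chain for some $k$;*
2. *there is a producible $v$-repetitious assembly;*
3. *there is a $v$-monomer.*

*There is an algorithm that decides, from the system and $v$, whether they hold.*

By contrast, boundedness is undecidable even at temperature 1 [11].

Chains also handle mirror images. A *glide symmetry* of a system consists of a glide reflection $g$ of $\mathbb Z^2$ and an involution $\iota$ of $T$, such that sending a tile $t$ at $x$ to $\iota(t)$ at $g(x)$ preserves bond strengths. Write $g\alpha$ for the image of $\alpha$. Then $g^2$ is translation by some $v\ne0$.

**Corollary 3.** *If a producible $\alpha$ is linked to $g\alpha$ and consistent with $g^2\alpha$, then there is a $v$-monomer.*

*Proof.* The sequence $(g^i\alpha)$ is a $(v,2)$-chain. ∎

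Finally, the hypotheses are sharp.

**Theorem 4.** *Each of the following occurs in some bounded system at temperature 1.*

**(a)** *For any $k\ge2$: a sequence of producible assemblies satisfying (C1) and (C2), in which $\alpha_i$ and $\alpha_j$ are consistent whenever $|i-j|\ne k$.*

**(b)** *A glide symmetry $g$ and a producible $\alpha$ that consistently overlaps $g\alpha$.*

**(c)** *In $\mathbb Z^3$, for any $M\ge2$: a producible $\alpha$ that overlaps $\alpha+v$, with $\alpha,\alpha+v,\dots,\alpha+(M-1)v$ pairwise consistent. Moreover, up to translation the system has a unique terminal assembly (a producible assembly to which nothing attaches), and it occupies only two layers.*

The proofs do not use the theorem of [1].

## 2. Two lemmas

A *walk* is a sequence $z_0,\dots,z_r$ in $\mathbb Z^2$ whose consecutive terms are equal or adjacent. Its *displacement* is $z_r-z_0$.

**Lemma 5 (forward chords).** *If a walk has displacement $mv$ for an integer $m\ge1$, then $z_t=z_s+v$ for some $s<t$.*

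Without the requirement $s<t$, this is the universal chord theorem [7], versions of which are used in [1, 6]. The order is essential for us. The ordered statement for $m=2$ is the "two integrals" problem discussed by Totik [8]. I claim no novelty for the lemma, but include a proof.

*Proof.* Take a shortest counterexample over all $m$. Then $m\ge2$, consecutive terms are distinct, and no proper subwalk has displacement a positive multiple of $v$. Extend the walk to all integer indices by $z_{i+r}=z_i+mv$.

There are no $s<t\le s+r$ with $z_t=z_s+v$. Indeed, we could assume $0\le s<r$, and then necessarily $t>r$. The proper subwalk from index $t-r$ to index $s$ would have displacement $(m-1)v$.

So every subwalk of length $r$ is also a counterexample. Use complex coordinates in which $v=1$, and start the walk at a vertex of least imaginary part. We may then assume $z_0=0$, $z_r=m$, and $\operatorname{Im}z_i\ge0$ for all $i$. Let $p:[0,r]\to\mathbb C$ interpolate the walk linearly, and put
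$$F(s,t)=p(t)-p(s)-1\qquad(0\le s\le t\le r).$$

The map $F$ has no zero. A zero cannot come from two vertices of the walk. Since $v$ is a lattice vector, it would come from interior points of edges $z_iz_{i+1}$ and $z_jz_{j+1}$ with $i<j$, the second edge being the translate of the first by $v$. But then $z_i+v\in\{z_j,z_{j+1}\}$, which is excluded.

Now follow $F$ around the boundary of its triangular domain. Along $s=0$ it goes from $-1$ to $m-1>0$ in the closed upper half-plane. Along $t=r$ it returns to $-1$ in the closed lower half-plane. Along $s=t$ it is constant. This loop has winding number $-1$ about $0$, so $F$ has a zero, a contradiction. ∎

Applying the lemma to $v$ or $-v$ gives two consequences.

- **(P1)** A connected set disjoint from its translate by $v$ is disjoint from its translates by all nonzero multiples of $v$.
- **(P2)** If a walk has displacement $mv$, and its two ends are the only pair of terms congruent modulo $v$, then $|m|\le1$.

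Because strengths are nonnegative, we also have two monotonicity properties.

- **(M1)** If $\beta,\gamma$ are linked, and $\beta'\sqsupseteq\beta$ and $\gamma'\sqsupseteq\gamma$ are consistent, then $\beta',\gamma'$ are linked.
- **(M2)** If $\gamma\to\gamma\cup\pi$ and the assembly $\gamma'\sqsupseteq\gamma$ is disjoint from $\pi$, then $\gamma'\to\gamma'\cup\pi$.

The second lemma is a local form of Doty's union theorem [2].

**Lemma 6 (grafting).** *Let $\beta,\gamma$ be producible, and let $D\subsetneq\operatorname{dom}\beta$ be disjoint from $\operatorname{dom}\gamma$. Suppose that $\gamma$ has the tile $\beta(y)$ at every point $y\in\operatorname{dom}\beta\setminus D$ adjacent to $D$. Then $\gamma\to\gamma\cup\beta|_D$.*

*Proof.* Use induction on $|D|$, the case $D=\emptyset$ being trivial. In an assembly tree of $\beta$, take a lowest node whose domain meets both $D$ and its complement. One child $\beta'$ lies inside $D$, and the other child $\beta''$ lies outside $D$. Every tile of $\beta''$ adjacent to $\beta'$ is present in $\gamma$, so $\beta'$ attaches to $\gamma$. Apply the induction hypothesis to $\gamma\cup\beta'$ and $D\setminus\operatorname{dom}\beta'$. ∎

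In particular, the union of two linked producible assemblies is producible: if they overlap, take $D=\operatorname{dom}\beta\setminus\operatorname{dom}\gamma$.

## 3. Proof of Theorem 1(A)

Write $A_i=\operatorname{dom}\alpha_i$. Two sets *touch* if they meet or contain adjacent points, one from each. Linked assemblies have touching domains. Call a chain *taut* if $k\ge2$ and
$$A_i\cap A_j=\emptyset\quad\text{whenever }2\le|i-j|\le k.$$

We will shorten the period by merging two neighbours. The obstacle is that $\alpha_0$ may conflict with $\alpha_1+v$. The next lemma shows that the part of $\alpha_1$ needed to continue the chain never takes part in such a conflict.

**Lemma 7 (merging).** *In a taut $(v,k)$-chain, let $K$ be the union of the components of $A_1\setminus A_0$ that touch $A_2$. Put $\beta=\alpha_0\cup\alpha_1|_K$ and $B=A_0\cup K$. Then:*

1. *$\beta$ is producible;*
2. *$\beta$ is linked to $\alpha_2$;*
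3. *$\beta$ is consistent with $\beta+v$, and $B\cap(B+v)\subseteq A_1\cap A_k$.*

*Proof.* (1) If $A_0\cap A_1=\emptyset$, then $K=A_1$ and $\alpha_1$ attaches to $\alpha_0$. Otherwise $K\subsetneq A_1$, and every neighbour of $K$ in $A_1\setminus K$ lies in $A_0$. So Lemma 6 applies.

(2) By (C3), $\beta$ is consistent with $\alpha_2$. Every tile of $\alpha_1$ lying in or adjacent to $A_2$ is a tile of $\beta$. So the link between $\alpha_1$ and $\alpha_2$ survives.

(3) We first prove
$$(K+v)\cap A_0=\emptyset. \tag{$*$}$$
Suppose that $x\in K$ and $x+v\in A_0$. Then $x+2v\in A_k$. The component of $K$ containing $x$ touches $A_2$, and each $A_j$ is connected and touches $A_{j+1}$. Hence there is a walk from $x$ to $x+2v$ consisting of $k$ consecutive blocks, with block 1 in $K$ and block $j$ in $A_j$ for $2\le j\le k$.

Lemma 5 gives a point $y$ in block $j$ with $y+v$ in block $l$, where $j\le l$. Therefore
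$$y+v\in A_{j+k}\cap A_l,\qquad 1\le j+k-l\le k.$$
Tautness forces $j+k-l=1$, that is, $j=1$ and $l=k$. Then $y\in K$ and $y\in A_k-v=A_0$. This contradicts the definition of $K$ and proves $(*)$.

Tautness also gives $A_0\cap A_k=\emptyset$ and $K\cap(K+v)=\emptyset$. Consequently
$$B\cap(B+v)=(A_0\cup K)\cap\bigl(A_k\cup(K+v)\bigr)=K\cap A_k.$$
On this set $\beta$ agrees with $\alpha_1$, and $\beta+v$ agrees with $\alpha_k$. These two are consistent by (C3). ∎

**Step 1: reduction to $k=1$.** Suppose $k\ge2$. We construct a chain with the same vector and a shorter period.

If the chain is not taut, reindex so that $A_0\cap A_d\ne\emptyset$ for some $2\le d\le k$. Delete the members with indices congruent to $1,\dots,d-1$ modulo $k$. The new neighbours $\alpha_0,\alpha_d$ are linked, by (C3). Any stretch of the new sequence from a member to its translate by $v$ is part of such a stretch in the old sequence, so (C3) persists. We obtain a $(v,k-d+1)$-chain.

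If the chain is taut, replace each pair $\alpha_{qk},\alpha_{qk+1}$ by $\beta+qv$, with $\beta$ from Lemma 7. This gives
$$\dots,\ \beta,\ \alpha_2,\dots,\alpha_{k-1},\ \beta+v,\ \dots$$
with period $k-1$. (For $k=2$, only translates of $\beta$ remain.) Up to translation, the only instance of (C3) not inherited from the old chain is the consistency of $\beta$ with $\beta+v$, which is Lemma 7(3). Condition (C2) follows from Lemma 7(2), the inclusion $\alpha_k\sqsubseteq\beta+v$, and (M1).

Repeating these operations yields a producible $\eta$ linked to $\eta+v$. If they attach, take $\delta=\eta$ and go to Step 3. Otherwise $\eta$ is $v$-repetitious.

**Step 2: removing the overlap.** In an assembly tree of $\eta$, take a lowest node whose domain contains two points $x$ and $x+v$. Each of its children is disjoint from its own translate by $v$. So $x$ lies in one child $\eta'$, and $x+v$ lies in the other child $\eta''$. Define
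$$\eta_0=\eta'',\qquad \eta_1=\eta'+v,\qquad \eta_{i+2}=\eta_i+v.$$

The assemblies $\eta_0\sqsubseteq\eta$ and $\eta_1\sqsubseteq\eta+v$ are consistent and overlap at $x+v$. The assemblies $\eta_1$ and $\eta_2$ attach, because $\eta'$ and $\eta''$ do. Each $\eta_i$ is disjoint from $\eta_{i+2}$. So $(\eta_i)$ is a taut $(v,2)$-chain.

Let $\delta$ be the assembly that Lemma 7 gives for this chain. By part (3), any overlap of $\delta$ and $\delta+v$ lies in $\operatorname{dom}\eta_1\cap\operatorname{dom}\eta_2$, which is empty. By part (2), $\delta$ is linked to $\eta_2\sqsubseteq\delta+v$. Hence $\delta$ attaches to $\delta+v$.

**Step 3: the polymer.** By (P1), the translates $\delta+jv$ are pairwise disjoint. Any two adjoining finite blocks of consecutive translates therefore attach, so all such blocks are producible.

Our operations only translated by multiples of $v$, took unions and discarded tiles. So every point of $\operatorname{dom}\delta$ is congruent modulo $v$ to a point of $\operatorname{dom}\alpha$. The points of $\operatorname{dom}\delta$ are pairwise incongruent, which gives the size bound. ∎

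## 4. Proof of Theorem 1(B)

We return to the original chain. By (C2), (C3) and (M1), the union $\alpha_1\cup\dots\cup\alpha_i$ is linked to $\alpha_{i+1}$ for $1\le i<k$. Hence $\alpha$ is producible.

### A dependency graph

Call $(i,x)$ a *birth*, with index $i$ and position $x$, if
$$x\in A_i\setminus(A_{i-1}\cup\dots\cup A_{i-k}).$$
Distinct births at one position have indices differing by more than $k$. Each point lies in only finitely many $A_i$, and the least such index, if there is one, gives a birth.

Form a directed graph on the births with two kinds of arcs from $(i,x)$ to $(j,y)$:

- a *step*, if $y$ is adjacent to $x$ and $j\le i$;
- a *jump*, if $y=x$ and $j<i$.

Steps record the tiles that a new tile may need for support. Jumps record the tiles that may block it. The shift $\sigma(i,x)=(i+k,x+v)$ generates a free action on this graph. The quotient is a finite nonempty directed multigraph.

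**Lemma 8.** *No closed directed walk in the quotient contains a jump.*

This lemma plays the role of the curve theorem in [1], and is analogous to Franks' lemma on periodic disk chains [9].

*Proof.* Otherwise, start the closed walk just after a jump and lift it. We get a directed walk $b_0,\dots,b_{r+1}$ whose last arc is a jump, with $b_{r+1}=\sigma^{-m}b_0$ for some integer $m$. Among all such walks, choose one with the fewest steps. Write $b_s=(i_s,x_s)$.

Indices never increase along arcs, and they decrease at a jump, so $m\ge1$. Also $x_r=x_{r+1}=x_0-mv$. Lemma 5, applied to $-v$, gives $s<t\le r$ with $x_t=x_s-v$. Since the position changes, there is at least one step between $b_s$ and $b_t$.

Now $\sigma b_t=(i_t+k,x_s)$ is a birth at the same position as $b_s$, and its index is at most $i_s+k$. Distinct births at one position are more than $k$ apart. Hence either $\sigma b_t=b_s$, or there is a jump from $b_s$ to $\sigma b_t$. Thus
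$$b_0,\dots,b_s,\ \sigma b_t,\dots,\sigma b_{r+1}$$
is a directed walk, after dropping the repeated term in the first case. It ends with a jump into $\sigma^{-(m-1)}b_0$ and has fewer steps, a contradiction. ∎

Choose a strongly connected component of the quotient that no arc leaves, and let $\mathcal D$ be the set of births above it. Then $\mathcal D$ is nonempty, $\sigma$-invariant, and closed under following arcs. A jump starting in $\mathcal D$ would lie on a closed walk in the quotient, so there is none. Putting $D_i=\{x:(i,x)\in\mathcal D\}$, we obtain
$$D_i\subseteq A_i,\qquad D_{i+k}=D_i+v,\qquad D_i\cap A_j=\emptyset\ \text{ for all }j<i. \tag{1}$$
In particular, the $D_i$ are pairwise disjoint. Define
$$\rho=\bigcup_{k<i\le2k}\alpha_i|_{D_i},\qquad\qquad \gamma_n=\alpha\cup\bigcup_{k<i\le n}\alpha_i|_{D_i}\quad(n\ge k).$$
Then $\rho$ is nonempty and $\rho\sqsubseteq\alpha+v$. By (1), the patterns $\alpha$ and $\rho+jv$, $j\ge0$, are pairwise disjoint. Also $\gamma_{(b+1)k}=\alpha\cup\bigcup_{0\le j<b}(\rho+jv)$.

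### The tail can be grown

Fix $n>k$.

**Claim.** *If $l\in\{n-1,n\}$ and $y\in A_l$ is adjacent to a point of $D_n$, then $\gamma_l$ has the tile $\alpha_l(y)$ at $y$.*

Starting from $l$, repeatedly lower the index by at most $k$, keeping $y$ in the corresponding domain, until a birth $(j,y)$ is reached. By (C3), all the assemblies visited have the same tile at $y$. There is a step from $\mathcal D$ to $(j,y)$, so $y\in D_j$. If $j>k$, the claim follows from the definition of $\gamma_l$. If $j\le k$, then one of the indices visited lies in $[1,k]$, and the tile belongs to $\alpha$. This proves the claim.

We now show by induction on $n$ that $\gamma_{n-1}\to\gamma_n$. By (1), $D_n$ is disjoint from $\operatorname{dom}\gamma_{n-1}$.

- If $D_n\ne A_n$, the claim with $l=n$ gives the hypothesis of Lemma 6 for $\alpha_n$, $\gamma_{n-1}$ and $D_n$.
- If $D_n=A_n$, then $\alpha_n$ is disjoint from $\alpha_{n-1}$ by (1), so they attach by (C2). By the claim with $l=n-1$, all tiles of $\alpha_{n-1}$ adjacent to $\alpha_n$ are in $\gamma_{n-1}$. Hence $\alpha_n$ attaches to $\gamma_{n-1}$.

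### The repeated piece is connected

Let $D=\operatorname{dom}\rho$. By (1), its points are pairwise incongruent modulo $v$, and they represent the vertices of the chosen strongly connected component. If there is an arc from $x\in D$ to $y\in D$ in the quotient, then $x$ is adjacent to $y-qv$ for some $q\ge0$. If $x$ and $y$ lie in different connected components of $D$, then $q\ge1$.

Suppose $D$ is disconnected. By strong connectivity, some simple directed cycle visits two components of $D$. It has at least two arcs with $q\ge1$. It therefore lifts to a walk of displacement $-mv$ with $m\ge2$, in which only the two ends are congruent modulo $v$. This contradicts (P2). So $\rho$ is an assembly.

### Both directions

The reversed sequence $(\alpha_{k+1-i})_i$ is a $(-v,k)$-chain with the same $\alpha$. Applying the construction to it gives $\lambda$. The left tail lies in $\bigcup_{i\le0}A_i$, which the right tail avoids by (1). So the two tails are disjoint, and by (M2) each can grow in the presence of the other. ∎

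## 5. Proof of Theorem 2

Theorem 1(A) gives $1\Rightarrow3$. If $\delta$ is a $v$-monomer, then $\delta\cup(\delta+v)$ is producible, and it is $v$-repetitious by (P1). This gives $3\Rightarrow2$. For $2\Rightarrow1$, take $k=1$.

For decidability we use the fact that a monomer, unlike a repetitious assembly, embeds in the cylinder $\mathbb Z^2/\mathbb Zv$.

After exchanging the axes or negating $v$ if necessary, write $v=(a,b)$ with $a>0$. Let $Q$ be the quotient of the grid graph by $\mathbb Zv$, keeping loops and parallel edges. Represent its vertices by $\{0,\dots,a-1\}\times\mathbb Z$. An oriented edge $e$ from $x$ to $y$ lifts to a grid edge from $x$ to $y+c(e)v$, where $c(e)\in\{-1,0,1\}$. By (P2),
$$\text{the sum of $c$ around any simple cycle of $Q$ lies in }\{-1,0,1\}. \tag{2}$$

Consider data consisting of a finite nonempty vertex set $X$, a labelling $X\to T$, a set $F$ of edges with ends in $X$, and a map $h:X\to\mathbb Z/3$. The labelling gives a strength to every edge with ends in $X$. For such an edge, oriented from $x$ to $y$, put
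$$w(e)=h(x)+c(e)-h(y)\in\mathbb Z/3.$$

**Claim.** *A $v$-monomer exists if and only if some such data satisfy:*

- **(i)** *$w=0$ on $F$;*
- **(ii)** *for every $F'\subseteq F$, either $(X,F')$ is connected, or two of its components are joined by edges of $F$ of total strength at least $\tau$;*
- **(iii)** *the oriented edges with $w=1$ have total strength at least $\tau$.*

Suppose $\delta$ is a monomer. By (P1) it projects injectively to a labelled set $X$. Write its point above $x$ as $x+H(x)v$, let $h=H\bmod3$, and let $F$ be the image of the grid edges inside $\operatorname{dom}\delta$. Then (i) holds, and the bonds from $\delta$ to $\delta+v$ give (iii). For (ii), suppose $(X,F')$ is disconnected, and take a lowest node of an assembly tree of $\delta$ that does not project into one component. Its children project into two different components, and they attach.

Conversely, suppose (i)–(iii) hold. Taking $F'=F$ in (ii) shows that $(X,F)$ is connected. By (i) and (2), $c$ sums to zero around every simple cycle in $F$. Hence there is $H:X\to\mathbb Z$ with $H\equiv h\pmod 3$ and $H(y)=H(x)+c(e)$ for each edge $e\in F$ from $x$ to $y$.

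Place the tile of $x$ at $x+H(x)v$. This gives an assembly $\delta$ disjoint from $\delta+v$, and the edges of $F$ lift to edges inside $\delta$. Starting with $F'=\emptyset$ and repeatedly merging two components supplied by (ii) shows that $\delta$ is producible.

An edge $e$ from $x$ to $y$ with $w(e)=1$ forms a simple cycle with a path in $F$. The sum of $c$ around this cycle is $H(x)+c(e)-H(y)$. It is congruent to $1$ modulo $3$, so it equals $1$ by (2). Thus $e$ lifts to an edge from $\delta$ to $\delta+v$. By (iii), $\delta$ is a monomer. This proves the claim.

Finally, $Q$ has $a$ columns and is invariant under vertical shifts, as is $c$. Its edges change height by at most $\max(1,|b|)$. Finite sets of vertices or edges can therefore be encoded by tuples of finite subsets of $\mathbb Z$, with incidence definable from the successor function. Connectivity is expressible by quantifying over finite sets, and total strength at least $\tau$ is witnessed by at most $\tau$ edges. Encode $\mathbb Z$ by two copies of $\mathbb N$. The existence of data satisfying (i)–(iii) then becomes an effectively constructed sentence of weak monadic second-order logic over $\mathbb N$ with successor. Truth of such sentences is decidable by Büchi's theorem [10]. ∎

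## 6. Proof of Theorem 4

**(a)** Use three tile types $a,b,t$. The east side of $a$ binds the west side of $b$. The south side of $t$ binds the north sides of $a$ and $b$. These bonds have strength 1, and there are no others. Every producible assembly has at most four tiles.

Let $v=(1,0)$. Let $\alpha_0$ have $a$ at $(0,0)$, $b$ at $(1,0)$, and $t$ at $(0,1)$ and $(1,1)$. Let each of $\alpha_1,\dots,\alpha_{k-1}$ be the single tile $t$ at $(1,1)$, and extend by (C1). Consecutive members overlap consistently. The only conflicting pairs are $\alpha_{qk},\alpha_{(q+1)k}$.

**Systems built from walks.** Parts (b) and (c) use one construction. Let $(p_i)_{i\in\mathbb Z}$ be a lattice walk with unit steps and $p_{i+n}=p_i+u$, where $n\ge3$ and $u\ne0$. Suppose its only self-intersections are
$$p_{q\ell}=p_{q\ell+L}\qquad(q\in\mathbb Z), \tag{3}$$
for some $\ell\ge1$ and $L>2$. In particular, $p_{i-1}\ne p_{i+1}$.

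Take tile types $t_i$ for $i\in\mathbb Z/n$. For each $i$, put a private glue of strength 1 on the side of $t_i$ in direction $p_{i+1}-p_i$, and on the opposite side of $t_{i+1}$. All other sides are inert.

At temperature 1, an assembly is producible exactly when its bond graph is connected. A tile $t_i$ can bind only one $t_{i-1}$ and one $t_{i+1}$, at prescribed offsets. A cycle of bonds would have displacement a nonzero multiple of $u$, so there are no cycles.

Let $[a,b]$ denote the segment that places $t_i$ at $p_i$ for $a\le i\le b$. The producible assemblies are then exactly the translates of the self-avoiding segments. By (3), a segment is self-avoiding exactly when it is contained in one of
$$[\,q\ell+1,\ (q+1)\ell+L-1\,],\qquad q\in\mathbb Z. \tag{4}$$
So the system is bounded, and its terminal assemblies are the translates of the segments (4).

**(b)** Let $g(x,y)=(x+2,-y)$. Let $p_0,\dots,p_9$ be
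$$(0,1),\ (0,0),\ (-1,0),\ (-1,-1),\ (-2,-1),\ (-2,-2),\ (-1,-2),\ (0,-2),\ (1,-2),\ (1,-1),$$
and set $p_{i+10}=g(p_i)$. Since $p_{10}=(2,-1)$, this is a walk, with $n=20$ and $u=(4,0)$.

Two points of row $0$ are in the same $g$-orbit exactly when their abscissas agree modulo 2. Two points of one negative row are in the same orbit exactly when their abscissas agree modulo 4. The orbit of $p_0$ meets row $-1$ at the abscissas congruent to 2 modulo 4. Hence the only pair among $p_0,\dots,p_9$ in one orbit is $p_0,p_4$, and $p_0=g(p_4)=p_{14}$. Since $g$ has no periodic points, (3) holds with $\ell=10$ and $L=14$.

The involution $t_i\mapsto t_{i+10}$ makes $g$ a glide symmetry. Take $\alpha=[1,11]$, so that $g\alpha=[11,21]$. Both lie in the self-avoiding segment $[1,23]$. So they are producible and overlap consistently.

**(c)** Write $E,W,N,S,U,D$ for the unit steps in the directions $+x,-x,+y,-y,+z,-z$. Let $v=(2,0,0)$. Start at $p_0=0$ and repeat the word $w_1w_2$ in both directions, where
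$$w_1=(SW)^{2M-1}\,U\,N^{2M-1}\,D\,W,\qquad w_2=(NE)^{2M+2}\,U\,S^{2M+2}\,D.$$
These words have displacements $-Mv$ and $(M+1)v$. Thus $p_{i+n}=p_i+v$ with $n=|w_1w_2|$, and the walk stays in the layers $z=0$ and $z=1$. Put $r=|w_1|$.

Consider $p_0,\dots,p_{n-1}$ modulo $v$. Each value $y\ne0$ that occurs is taken by two points of layer 0, whose abscissas have opposite parity, and by one point of layer 1. The points with $y=0$ are $p_0$, $p_r$, and one point in each of the classes $(1,0,1)$, $(1,0,0)$ and $(0,0,1)$. So $p_0,p_r$ is the only congruent pair. Since $p_r=-Mv$, (3) holds with $\ell=n$ and $L=Mn+r$.

The segments (4) are now translates of one another, so the terminal assembly is unique up to translation. Take $\alpha=[0,n]$. Then $\alpha+jv=[jn,(j+1)n]$, and for $0\le j<M$ these all lie in the self-avoiding segment $[0,Mn]$. They are therefore producible and pairwise consistent, and consecutive ones overlap. ∎
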